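\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{intro-thm}{Theorem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}

\begin{document}

\title[$\A^1$-locality and unirationality]{$\A^1$-locality of the singular construction and unirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

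\begin{abstract}
Asok and Morel asked whether the singular construction $Sing_*(X)$ of a smooth variety is $\A^1$-local, and Balwe, Hogadi and Sawant gave a counterexample. We show that this property is constrained by unirationality. A smooth projective complex variety is unirational if $Sing_*$ is $\A^1$-local for all smooth projective varieties stably birational to it. For a rationally connected variety $X$ with a rational point over a field of characteristic zero, it suffices to test one blow-up of $X\times\P^2$. We also prove that $Sing_*(X)$ is not $\A^1$-local for any K3 surface $X$, and that rationally connected $\A^1$-naive varieties with a rational point are unirational.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The $\A^1$-homotopy category $\sH(k)$ of Morel and Voevodsky \cite{MV} is defined by a localization, and its morphisms are hard to describe geometrically. A first approximation to the $\A^1$-homotopy type of a variety $X$ is the simplicial sheaf $Sing_*(X)$, whose simplices are morphisms from algebraic simplices to $X$. When it is $\A^1$-local, the $\A^1$-homotopy sheaves of $X$ can be read off from families of morphisms $\A^m\to X$. Asok and Morel asked whether this is always so for smooth $X$ \cite[Remark 2.2.9]{AM}. In this article $k$ is a field of characteristic zero.

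The answer is known in several cases. Asok, Hoyois and Wendt \cite{AHW} proved that many homogeneous spaces have a stronger property, that of being \emph{$\A^1$-naive}. Balwe, Hogadi and Sawant \cite[\S4.1]{BHS} constructed a smooth projective variety, fibred over a curve of positive genus, whose $Sing_*$ is not $\A^1$-local. Balwe and Sawant found further counterexamples among anisotropic groups \cite{BS-groups} and irrational ruled surfaces \cite{BS-ruled}. None of the projective counterexamples is rationally connected.

Rationally connected varieties are, however, the ones for which $\A^1$-homotopy theory bears on rationality problems. A smooth proper retract rational variety is $\A^1$-connected, and a smooth proper $\A^1$-connected variety is rationally connected and has a rational point \cite{AM}. See \cite{BR} for a refinement of the first statement and \cite{FL} for the relation with zero-cycles. It is not known whether $\A^1$-connectedness implies retract rationality \cite[Remark 2.3.11]{AM}, or even unirationality. Our main result connects the question about $Sing_*$ with these problems.

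\begin{intro-thm}[Theorems \ref{theorem blowup} and \ref{theorem stable}]\label{intro main}
Let $X$ be a smooth projective variety over $k$.
\begin{itemize}
\item[(1)] Suppose that $X$ is rationally connected of positive dimension and that $X(k)\neq\emptyset$. There is a blow-up $X'$ of $X\times\P^2$ along a smooth subvariety of codimension two with the following property: if $Sing_*(X')$ is $\A^1$-local, then $X$ is $k$-unirational.
\item[(2)] Suppose that $k=\C$ and that $Sing_*(X')$ is $\A^1$-local for every smooth projective variety $X'$ stably birational to $X$. Then $X$ is unirational.
\end{itemize}
\end{intro-thm}

Thus a positive answer to the question of Asok and Morel for rationally connected varieties would imply that every such variety with a rational point is unirational over its field of definition. This is a long-standing problem even over $\C$, where a negative answer is widely expected; see \cite{BeR}. (The preprint \cite{Maguire} claims a positive answer. We have not verified it and do not use it.)

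The second result involves no blow-up.

\begin{intro-thm}[Corollaries \ref{corollary surfaces}, \ref{corollary curve}, \ref{corollary conic} and \ref{corollary K3}]\label{intro surfaces}
Let $X$ be a smooth projective variety over $k$ such that $Sing_*(X)$ is $\A^1$-local.
\begin{itemize}
\item[(1)] If $k$ is algebraically closed, every rational curve on $X$ which meets another rational curve lies on a rational surface in $X$. In particular, $X$ is not a K3 surface.
\item[(2)] If $k$ is algebraically closed and $X$ is a conic bundle over a rational surface, then $X$ is unirational.
\item[(3)] If $X$ is a geometrically rational surface and $X(k)\neq\emptyset$, then $X$ is $k$-unirational.
\end{itemize}
\end{intro-thm}

For $\A^1$-naive varieties we obtain a structure theorem in every dimension.

\begin{intro-thm}[Theorem \ref{theorem naive}]\label{intro naive}
Let $X$ be an $\A^1$-naive projective variety over $k$ and let $x\in X(k)$. The geometric points which are joined to $x$ by a chain of rational curves are exactly those of a closed, irreducible, $k$-unirational subvariety. In particular, a smooth projective variety which is $\A^1$-connected and $\A^1$-naive is $k$-unirational.
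\end{intro-thm}

These results leave two questions open. We do not decide whether $\A^1$-connectedness alone implies unirationality or retract rationality. Nor do we exhibit a smooth projective rationally connected variety whose $Sing_*$ is not $\A^1$-local; Theorem \ref{intro main} produces one from any non-unirational example with a rational point.

In Section \ref{section loops} we deduce from $\A^1$-locality an approximation property for loops in $Sing_*(X)$ over the henselization of a rational function field. Its proof glues along an elementary Nisnevich cover of $\A^1$, as in \cite[Lemma 4.1]{BHS}, with a loop as the gluing datum. In Section \ref{section unirational} we test this property against two invariants of loops. The first takes values in the Chow group of $1$-cycles and leads to Theorem \ref{intro main}(1). The second takes values in a free product of multiplicative groups and detects rational surfaces. We then prove Theorem \ref{intro naive}. Section \ref{section examples} contains the unconditional counterexamples and the proof of Theorem \ref{intro main}(2).

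\section{Loops in \texorpdfstring{$Sing_*(X)$}{Sing(X)}}\label{section loops}

\subsection{Definitions and notation}

A variety is an integral separated scheme of finite type over $k$. It is \emph{$k$-unirational} if it is dominated over $k$ by a projective space. Rational curves and rational surfaces in a variety are closed and may be singular. Rational connectedness always refers to the variety over $\bar k$. Recall that any two geometric points of a projective unirational variety, or of a smooth projective rationally connected variety, are joined by a chain of rational curves \cite[IV.3]{Kollar}.

Let $\Delta^m=\Spec k[x_0,\dots,x_m]/(\sum x_i-1)$. For a variety $X$ and a $k$-scheme $U$, the simplicial set $Sing_*(X)(U)$ has $m$-simplices $X(U\times\Delta^m)$. Two vertices in the same connected component are called \emph{$\A^1$-chain homotopic}.

Let $Sing_*(X)\to\sX$ be a fibrant replacement in the Nisnevich local model structure on $Sm/k$. We say that $Sing_*(X)$ is \emph{$\A^1$-local} if $\sX(U)\to\sX(U\times\A^1)$ is a weak equivalence for all $U\in Sm/k$. We extend $\sX$ to essentially smooth schemes by filtered colimits. It takes elementary Nisnevich squares to homotopy cartesian squares \cite[\S3.1]{MV}. The map $Sing_*(X)(R)\to\sX(R)$ is a weak equivalence when $R$ is an essentially smooth henselian local ring, for instance a field.

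The variety $X$ is \emph{$\A^1$-naive} if $Sing_*(X)(U)\to L_{\A^1}(X)(U)$ is a weak equivalence for every smooth affine $U$ \cite[\S2.1]{AHW}. We shall use only the resulting bijections
\begin{equation}\label{equation naive}
\pi_0\bigl(Sing_*(X)(U)\bigr)\longrightarrow\Hom_{\sH(k)}(U,X).
\end{equation}

\begin{notation}
Fix $x\in X(k)$. For a $k$-algebra $R$, put
\[
G(R)=\pi_1\bigl(Sing_*(X)(R),x\bigr).
\]
Its elements are represented by closed paths of edges $\Delta^1_R\to X$, each traversed in either direction. The relations are given by the $2$-simplices.

If $R$ is a field and $b\in R^\times$, let $\omega_b$ be the loop in $Sing_*(\P^1)(R)$ at $(1:0)$ which consists of the two edges
\[
(x_0,x_1)\mapsto(x_0:x_1)\qquad\text{and}\qquad(x_0,x_1)\mapsto(bx_1:x_0).
\]
\end{notation}

\subsection{An approximation property}

\begin{notation}\label{notation fields}
Let $F$ be a finitely generated extension of $k$ and let $p$ be a closed point of $\A^1_F$. We write $K=F(t)$ for the function field, $O$ for the henselization of $\A^1_F$ at $p$, $E$ for the fraction field of $O$, and $L$ for its residue field. Since $L/F$ is separable, Hensel's lemma gives a unique $F$-embedding $L\subset O$ splitting the reduction map.
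\end{notation}

\begin{lem}\label{lemma approximation}
If $Sing_*(X)$ is $\A^1$-local, every $\lambda\in G(E)$ is a product $\alpha\beta$, where $\alpha$ comes from $G(O)$ and $\beta$ comes from $G(K)$.
\end{lem}

\begin{proof}
Put $U=\A^1_F\setminus\{p\}$. There is an affine \'etale $\A^1_F$-scheme $V$, with a single point over $p$ and trivial residue extension there, such that $\lambda$ is defined over $W=V\times_{\A^1_F}U$. The space $\sX(\A^1_F)$ is the homotopy fibre product of $\sX(V)$ and $\sX(U)$ over $\sX(W)$. Hence the fibre over $(x,x)$ of
\[
\pi_0\sX(\A^1_F)\longrightarrow\pi_0\sX(V)\times\pi_0\sX(U)
\]
is the set of double cosets $\pi_1\sX(V)\backslash\pi_1\sX(W)/\pi_1\sX(U)$.

By $\A^1$-locality, restriction to an $F$-point of $U$ is a bijection $\pi_0\sX(\A^1_F)\to\pi_0\sX(F)$. So there is only one double coset, and the image of $\lambda$ in $\pi_1\sX(W)$ is the product of an element of $\pi_1\sX(V)$ and an element of $\pi_1\sX(U)$. Now restrict from $V$, $U$, $W$ to $O$, $K$, $E$ respectively. On these three rings $\pi_1\sX$ agrees with $G$.
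\end{proof}

\section{\texorpdfstring{$\A^1$}{A1}-locality and unirational subvarieties}\label{section unirational}

Throughout this section, $X$ is a projective variety over $k$.

\subsection{The residue of a loop}

For a field $R\supset k$, let $H(X_R)$ be the homology in the middle of the complex
\[
\bigoplus_{\dim y=2}K_2^M(\kappa(y))\longrightarrow\bigoplus_{\dim y=1}\kappa(y)^\times\longrightarrow\bigoplus_{\dim y=0}\Z,
\]
where $y$ runs through the points of $X_R$ and the maps are tame symbols and divisors. This complex is covariant for proper morphisms \cite[\S\S3--4]{Rost}.

An edge $e:\Delta^1_R\to X$ extends to a morphism $\bar e:\P^1_R\to X_R$, where $\P^1$ has homogeneous coordinates $x_0,x_1$. Put
\[
h(e)=\bar e_*(-x_0/x_1)\in\bigoplus_{\dim y=1}\kappa(y)^\times .
\]
The divisor of $h(e)$ is the difference of the end points of $e$.

\begin{lem}
The assignment $e\mapsto h(e)$ induces a homomorphism $h:G(R)\to H(X_R)$.
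\end{lem}

\begin{proof}
Let $\sigma:\Delta^2_R\to X$ have edges $e_{01},e_{02},e_{12}$. Regard $\Delta^2$ as the complement of the line $x_0+x_1+x_2=0$ in $\P^2$. After blowing up closed points above this line, $\sigma$ becomes a morphism $\bar\sigma:S\to X_R$ from a smooth projective surface.

Put $f=-x_0/x_2$ and $g=-x_1/x_2$. With a suitable sign convention, the tame symbols of $\{f,g\}$ along the lines $x_0=0$, $x_1=0$ and $x_2=0$ are
\[
-x_1/x_2,\qquad(-x_0/x_2)^{-1},\qquad-x_0/x_1 .
\]
Its tame symbols along the other curves of $\P^2$ are trivial.

Consider an exceptional curve above a point $P$ of the line at infinity. If $P$ lies on no coordinate line, $f$ and $g$ are units at $P$. If $x_0(P)=0$, then $g(P)=1$, and if $x_1(P)=0$, then $f(P)=1$. If $x_2(P)=0$, we write $\{f,g\}=\{f,-g/f\}$ and note that $-g/f=-x_1/x_0$ has value $1$ at $P$. In each case the tame symbol along the exceptional curve is trivial.

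Therefore $h(e_{12})-h(e_{02})+h(e_{01})$ is the boundary of $\bar\sigma_*\{f,g\}$.
\end{proof}

In the setting of Notation \ref{notation fields}, the localization sequence for $X_O$ has a boundary map $\partial:H(X_E)\to\CH_1(X_L)$ \cite[\S3]{Rost}. Given a function on a curve in $X_E$, one takes its divisor on the closure of the curve in $X_O$ and keeps the part lying in $X_L$. We call
\[
\rho=\partial\circ h:G(E)\longrightarrow\CH_1(X_L)
\]
the \emph{residue}.

\begin{prop}\label{proposition cycles}
Suppose that $Sing_*(X)$ is $\A^1$-local, and let $x\in X(k)$. Let $L/k$ be a finitely generated extension and let $\nu:\P^1_L\to X_L$ be a morphism such that $\nu(1:0)$ is $\A^1$-chain homotopic to $x$ over $L$. Then there is a finite union $T\subset X$ of $k$-unirational closed subvarieties such that $\nu_*[\P^1_L]$ lies in the image of $\CH_1(T_L)\to\CH_1(X_L)$.
\end{prop}

\begin{proof}
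By the primitive element theorem, $L$ is the residue field of a closed point $p\in\A^1_F$ with $F$ purely transcendental over $k$. We use Notation \ref{notation fields}; note that $K$ is also purely transcendental over $k$.

Let $\varpi$ be a uniformizer of $O$ and let $\gamma$ be a path from $x$ to $\nu(1:0)$ defined over $L\subset E$. Put
\[
\lambda=\gamma\cdot\nu(\omega_\varpi)\cdot\gamma^{-1}\in G(E).
\]
In coordinates $(z_0:z_1)$ on $\P^1$, the two edges of $\omega_\varpi$ contribute the functions $-z_0/z_1$ and $-\varpi z_1/z_0$. Their product is the constant $\varpi$. Hence $\rho(\lambda)=\nu_*[\P^1_L]$.

Write $\lambda=\alpha\beta$ as in Lemma \ref{lemma approximation}. Let $e$ be an edge defined over $O$. The closure of the graph of $\bar e$ in $\P^1_O\times_O X_O$ maps isomorphically to $\P^1_O$ above $\Delta^1_O$. The function $-x_0/x_1$ is a unit at the generic point of $\P^1_L$ and at its point at infinity. Its divisor on this closure therefore has no vertical component. It follows that $\rho(\alpha)=0$.

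The loop $\beta$ consists of finitely many edges $\Delta^1_K\to X$. Let $T$ be the union of $\{x\}$ and the closures of their images in $X$. The function field of $\Delta^1_K$ is purely transcendental over $k$, so each of these closures is $k$-unirational. The chain $h(\beta)$ is supported on $T_E$. Thus $\rho(\lambda)=\rho(\beta)$ is supported on $T_L$.
\end{proof}

\subsection{Rationally connected varieties}

Proposition \ref{proposition cycles} says nothing when $\CH_1$ is generated by a few constant curves. We therefore enlarge this group by a blow-up, in such a way that it cannot be supported over a proper closed subset of $X$.

\begin{construction}\label{construction blowup}
Let $X$ be a smooth, projective, geometrically connected variety of dimension $n\geq1$. Let $\Sigma\subset X\times\P^2$ be a smooth complete intersection of two sufficiently ample divisors. Then $\Sigma$ is geometrically connected of dimension $n$ and maps onto $X$. By adjunction, $H^0(\Sigma,\Omega^n_\Sigma)\neq0$. Let $X'$ be the blow-up of $X\times\P^2$ along $\Sigma$.
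\end{construction}

\begin{thm}\label{theorem blowup}
In Construction \ref{construction blowup}, suppose that $X$ is rationally connected and has a $k$-point. If $Sing_*(X')$ is $\A^1$-local, then $X$ is $k$-unirational.
\end{thm}

\begin{proof}
The variety $X'$ is rationally connected and has a $k$-point $x'$. Let $j:D\to X'$ be the exceptional divisor and $q:D\to\Sigma$ the projection. The fibre of $q$ over the generic point $\eta$ of $\Sigma$ is a projective line. Choose a finite extension $L/k(\Sigma)$ over which a point of this line is $\A^1$-chain homotopic to $x'$, and let $\ell\subset X'_L$ be the resulting curve.

By Proposition \ref{proposition cycles}, the class $[\ell]$ is supported on $T_L$, where $T\subset X'$ is a finite union of $k$-unirational subvarieties. Suppose that $X$ is not $k$-unirational. Then $T$ maps into a proper closed subset $X_0\subset X$. The subset $\Sigma_0=\Sigma\cap(X_0\times\P^2)$ is a proper closed subset of $\Sigma$.

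The homomorphism
\[
q_*j^*:\CH_1(X'_L)\longrightarrow\CH_0(\Sigma_L)
\]
sends $[\ell]$ to $-[\eta_L]$, and sends classes supported on $T_L$ to classes supported on $(\Sigma_0)_L$. Pushing forward from $L$ to $k(\Sigma)$, we find that $N[\eta]$ is supported on $(\Sigma_0)_{k(\Sigma)}$, where $N=[L:k(\Sigma)]$.

We conclude by the argument of Bloch and Srinivas \cite{BlS}. The localization sequence gives
\[
N[\Delta_\Sigma]=\Gamma_1+\Gamma_2\quad\text{in }\CH_n(\Sigma\times\Sigma),
\]
with $\Gamma_1$ supported on $\Sigma\times\Sigma_0$ and $\Gamma_2$ supported on $\Sigma_1\times\Sigma$, for a proper closed subset $\Sigma_1$. Let $\theta\in H^0(\Sigma,\Omega^n_\Sigma)$. Then $\Gamma_1^*\theta=0$ because $\dim\Sigma_0<n$. Also $\Gamma_2^*\theta=0$, because this form vanishes outside $\Sigma_1$. Hence $N\theta=0$ for all $\theta$, contrary to the choice of $\Sigma$.
\end{proof}

For surfaces, the Galois action on the Picard group takes the place of the blow-up.

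\begin{cor}\label{corollary surfaces}
Let $X$ be a smooth, projective, geometrically rational surface with a $k$-point. If $Sing_*(X)$ is $\A^1$-local, then $X$ is $k$-unirational.
\end{cor}

\begin{proof}
Suppose not. Then the $k$-unirational subvarieties of $X$ are points and geometrically integral curves. The group $\Pic(X_{\bar k})$ is generated by classes of rational curves. Proposition \ref{proposition cycles} applies to each such curve over a finite extension of $k$, and expresses its class in terms of curves defined over $k$. So the Galois group acts trivially on $\Pic(X_{\bar k})$.

All $(-1)$-curves are then defined over $k$. Contracting them successively, we reach a form of $\P^2$ or of a Hirzebruch surface which has a $k$-point and trivial Galois action on its Picard group. Such a surface is $k$-rational, a contradiction.
\end{proof}

\subsection{Rational curves and rational surfaces}

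We now use a non-abelian invariant of loops.

\begin{thm}\label{theorem chains}
Let $k$ be algebraically closed, let $\pi:X\to\P^N$ be a morphism, and suppose that $Sing_*(X)$ is $\A^1$-local. Let $C,C'\subset X$ be rational curves which meet and are not contracted by $\pi$. Then there are curves
\[
\pi(C)=B_0,\ B_1,\ \dots,\ B_m=\pi(C')\qquad(m\geq0)
\]
in $\P^N$ and rational surfaces $S_1,\dots,S_m\subset X$ such that $\pi(S_i)$ is a surface containing $B_{i-1}$ and $B_i$.
\end{thm}

\begin{proof}
Take the base point $x$ in $C\cap C'$, and use Notation \ref{notation fields} with $F=k$ and $p=0$. Call two geometrically integral curves in $\P^N_E$ \emph{adjacent} if there is a morphism $\sigma:\Delta^2_E\to X_E$ such that the closure of the image of $\pi\sigma$ is a surface containing both. Let $\sim$ be the equivalence relation generated by adjacency.

It suffices to prove that $\pi(C)_E\sim\pi(C')_E$. Indeed, a chain of adjacencies is defined over a finitely generated $k$-subalgebra of $E$, and we may specialize it at a general $k$-point. The closures of the images of the specialized morphisms $\sigma$ are unirational surfaces, hence rational by Castelnuovo's theorem. So we assume that $\pi(C)_E\not\sim\pi(C')_E$ and derive a contradiction.

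For $y\in X(E)$, let $\tilde y\in E^{N+1}$ be the vector of homogeneous coordinates of $\pi(y)$ in which the first coordinate of minimal valuation equals $1$. Let $e$ be an edge from $y_0$ to $y_1$. The morphism $\pi e$ lifts to a morphism $\Delta^1_E\to\A^{N+1}\setminus\{0\}$, uniquely up to $E^\times$. Write the values of a lift at the two vertices as $\mu_0\tilde y_0$ and $\mu_1\tilde y_1$, and put $a(e)=\mu_1/\mu_0\in E^\times$. This element has the following properties.
\begin{itemize}
\item[(i)] If $\pi e$ is constant, then $a(e)=1$.
\item[(ii)] The edges of a $2$-simplex satisfy $a(e_{01})a(e_{12})=a(e_{02})$. This follows by choosing one lift on all of $\Delta^2_E$.
\item[(iii)] If $e$ is defined over $K$, then $a(e)\in K^\times$. If $e$ is defined over $O$, then $a(e)\in O^\times$, because the lift can be chosen over $O$.
\end{itemize}

Let $j_1,j_2:E^\times\to E^\times*E^\times$ be the inclusions of the two factors in the free product. Put $c(e)=j_1(a(e))$ if the closure of the image of $\pi e$ is a curve equivalent to $\pi(C)_E$, and $c(e)=j_2(a(e))$ otherwise. Those edges of a given $2$-simplex which are not contracted by $\pi$ have equivalent images. By (i) and (ii), we therefore obtain a homomorphism
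\[
c:G(E)\longrightarrow E^\times*E^\times .
\]
By (iii), it maps $G(O)$ into $O^\times*O^\times$ and $G(K)$ into $K^\times*K^\times$.

Let $\nu,\nu':\P^1\to X$ be normalizations of $C,C'$ which take $(1:0)$ to $x$. Let $d,d'>0$ be the degrees of the pull-backs of $\sO(1)$ under $\pi\nu$ and $\pi\nu'$. The loop $\omega_b$ lifts to a path from $(1,0)$ to $(b,0)$ in $\A^2\setminus\{0\}$. Hence
\[
c(\nu(\omega_b))=j_1(b^d),\qquad c(\nu'(\omega_b))=j_2(b^{d'}).
\]
By Hensel's lemma there is $b\in O^\times$ with $b^{2d'}=1+t$. Then $b^{d'}\notin K$. By Lemma \ref{lemma approximation}, we can write $\nu(\omega_t)\,\nu'(\omega_b)=\alpha\beta$ with $\alpha$ from $G(O)$ and $\beta$ from $G(K)$. Thus
\[
c(\beta)=c(\alpha)^{-1}\,j_1(t^d)\,j_2(b^{d'}).
\]
All letters of $c(\alpha)^{-1}$ are units of $O$. The reduced word of $c(\alpha)^{-1}j_1(t^d)$ therefore ends in a letter $j_1(ut^d)\neq1$, with $u\in O^\times$. So the reduced word of $c(\beta)$ ends in $j_2(b^{d'})$. This contradicts $c(\beta)\in K^\times*K^\times$.
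\end{proof}

\begin{cor}\label{corollary curve}
Let $k$ be algebraically closed and suppose that $Sing_*(X)$ is $\A^1$-local. A rational curve on $X$ which meets a different rational curve lies on a rational surface in $X$. If $X$ is smooth and rationally connected of dimension at least $2$, this applies to every rational curve on $X$.
\end{cor}

\begin{proof}
Take $\pi$ to be a closed embedding in Theorem \ref{theorem chains}. For the last statement, join a point of the curve to a point outside it by a chain of rational curves.
\end{proof}

\begin{cor}\label{corollary conic}
Let $k$ be algebraically closed. Let $\pi:X\to B$ be a morphism from a smooth projective threefold onto a projective rational surface, with general fibre $\P^1$. If $Sing_*(X)$ is $\A^1$-local, then $X$ is unirational.
\end{cor}

\begin{proof}
By \cite{GHS}, $X$ is rationally connected. Any two of its points thus lie on a rational curve \cite[IV.3.9]{Kollar}. Choose a rational curve $C$ not contracted by $\pi$. Choose a rational curve $C'$ joining a point of $C$ to a point outside $\pi^{-1}(\pi(C))$.

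Theorem \ref{theorem chains} gives a rational surface $S\subset X$ which dominates $B$. The generic fibre of $\pi$ is a conic which acquires a point over $k(S)$. So the main component of $X\times_BS$ is rational, and it dominates $X$.
\end{proof}

\subsection{\texorpdfstring{$\A^1$}{A1}-naive varieties}

The next lemma extends a generically null-homotopic morphism to a rational variety, as a morphism in $\sH(k)$. The variety used is an affine modification in the sense of \cite{KZ}.

\begin{lem}\label{lemma extension}
Let $Z$ be a smooth affine $k$-scheme and let $s\in\sO(Z)$ be a non-zero-divisor. Let $g:Z\to X$ be a morphism whose restriction to $Z_s=\{s\neq0\}$ is $\A^1$-chain homotopic to a constant $x\in X(k)$. Then there are a smooth affine $k$-rational variety $Y$, a morphism $i:Z\to Y$, and $\varphi\in\Hom_{\sH(k)}(Y,X)$ such that $\varphi\circ i=g$ in $\sH(k)$.
\end{lem}

\begin{proof}
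Embed $Z$ as a closed subscheme of $\A^N$ with ideal $I$, where $N>\dim Z$. Extend $s$ to a polynomial. Let $Y$ be the spectrum of the subring
\[
k[\A^N][I/s^2]\subset k[\A^N][1/s].
\]
It is an affine $k$-rational variety. Restriction of functions to $Z_s$ sends $I/s^2$ to zero, and defines $i:Z\to Y$.

Near a point of $Z$, let $f_1,\dots,f_c$ be generators of $I$ with independent differentials. Consider the scheme defined by the equations $f_j=s^2y_j$, in new variables $y_1,\dots,y_c$. It is smooth of dimension $N$ by the Jacobian criterion. The locus $s=0$ in it is $(Z\cap\{s=0\})\times\A^c$, of dimension less than $N$. So $s$ is a non-zero-divisor on this scheme, which is therefore the corresponding open part of $Y$. Above the complement of $Z$, the function $s$ is invertible on $Y$. Thus $Y$ is smooth.

Choose a subbundle of $Z\times\A^N$ complementary to the tangent bundle of $Z$. The morphism $(z,v)\mapsto z+v$ from its total space to $\A^N$ is \'etale along the zero section. Let $V$ be an open neighbourhood of the zero section on which it is \'etale, and in which the preimage of $Z$ is the zero section. Put $Y'=Y\times_{\A^N}V$, and let $r:Y'\to V\to Z$ be the projection.

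The \'etale morphism $Y'\to Y$ is an isomorphism above $\{s=0\}$. The function $r^*s-s$ lies in $I\sO_{Y'}\subset s^2\sO_{Y'}$, so $r^*s=s(1+sa)$ for a function $a$ on $Y'$. Let $Y''\subset Y'$ be the open subscheme on which $1+sa$ is invertible. Then $Y_s$ and $Y''$ form an elementary Nisnevich cover of $Y$, and $r(Y''_s)\subset Z_s$. By means of the zero section, $i$ lifts to a morphism $Z\to Y''$ which is a section of $r$.

The morphism $g\circ r$ on $Y''$ and the constant morphism $x$ on $Y_s$ are $\A^1$-chain homotopic on $Y''_s$. Since $Y$ is the homotopy push-out of $Y_s\leftarrow Y''_s\to Y''$ \cite[\S3.1]{MV}, they glue to a morphism $\varphi:Y\to X$ in $\sH(k)$. Its composite with $i$ is $g$.
\end{proof}

\begin{thm}\label{theorem naive}
Suppose that \eqref{equation naive} is bijective for every smooth affine $U$, and let $x\in X(k)$. Then there is a $k$-unirational closed subvariety $V\subset X$ with the following property. For every algebraically closed field $\Omega\supset k$, the set $V(\Omega)$ consists exactly of the points of $X(\Omega)$ joined to $x$ by a chain of rational curves.
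\end{thm}

\begin{proof}
Call a closed subvariety $W\subset X$ \emph{linked} if its generic point is $\A^1$-chain homotopic to $x$ over some extension of $k(W)$. Chains of rational curves of given degrees are parametrized by a scheme of finite type, so the extension may be taken finite. Every linked subvariety lies in a maximal one. It suffices to show that there is only one maximal linked subvariety and that it is $k$-unirational. Indeed, it then contains $x$ and every point joined to $x$, and all its geometric points are joined to each other.

Let $W_1,W_2$ be maximal linked subvarieties, possibly equal. For $a=1,2$, resolution of singularities gives a smooth projective variety $\bar Z_a$ and a generically finite surjection $\bar Z_a\to W_a$ which, on a dense open subset, is $\A^1$-chain homotopic to $x$ in $X$. Let $Z_a\to\bar Z_a$ be a torsor under a vector bundle with affine total space \cite{Jouanolou}. Apply Lemma \ref{lemma extension} to the resulting morphism
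\[
g:Z=Z_1\sqcup Z_2\longrightarrow X.
\]

By the surjectivity of \eqref{equation naive}, $\varphi$ is represented by a morphism $f:Y\to X$. By its injectivity, $g$ and $f\circ i$ are connected by homotopies $h_1,\dots,h_m:Z\times\A^1\to X$. Let $V$ be the closure of $f(Y)$; it is $k$-unirational.

The closure of each $h_l(Z_a\times\A^1)$ is linked. Indeed, the homotopies join its generic point to the generic point of $W_a$ over $k(Z_a\times\A^1)$. The variety $V$ is linked too, since it is unirational and contains $f(i(Z))$. Let $T$ be the reduced union of $V$, $W_1$, $W_2$ and these closures. By maximality, each $W_a$ is an irreducible component of $T$.

Suppose that $W_a\not\subset V$, and put $d=\dim W_a$. Choose a closed point $w\in W_a\setminus V$ at which $T$ is smooth and above which $\bar Z_a\to W_a$ is finite and flat. The inclusion $\iota:\{w\}\to T$ is a regular embedding of codimension $d$. For a smooth variety $S$ and a morphism $u:S\to T$, let $\delta(u)\in\CH^d(S)$ be the image of the refined Gysin class $\iota^![S]$ \cite[\S6.2]{Fulton}.

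Gysin maps commute with each other \cite[Theorem 6.4]{Fulton}, and Chow groups are $\A^1$-invariant. Hence $\delta(u)$ is unchanged by $\A^1$-homotopies with values in $T$. It follows that
\[
\delta(g|_{Z_a})=\delta(f\circ i|_{Z_a})=0,
\]
since $f$ misses $w$. On the other hand, $\delta(g|_{Z_a})$ is the pull-back of a zero-cycle of positive degree on $\bar Z_a$. The pull-back $\CH^d(\bar Z_a)\to\CH^d(Z_a)$ is an isomorphism, so this class is not zero.

This contradiction shows that $W_a\subset V$. As $V$ is linked, $W_1=V=W_2$.
\end{proof}

\section{Varieties for which \texorpdfstring{$\A^1$}{A1}-locality fails}\label{section examples}

\subsection{Surfaces}

\begin{cor}\label{corollary K3}
Let $k$ be algebraically closed. Let $X$ be a projective surface which is not rational and contains two distinct rational curves that meet. Then $Sing_*(X)$ is not $\A^1$-local. This applies to every K3 surface.
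\end{cor}

\begin{proof}
The first statement follows from Corollary \ref{corollary curve}. By a theorem of Bogomolov and Mumford, a K3 surface has an ample divisor whose components are rational curves \cite[Appendix]{MM}. It contains infinitely many rational curves \cite{CGL}. Any one of them which is not a component of this divisor meets a component.
\end{proof}

The corollary also applies to every non-minimal ruled surface over a curve of positive genus, where the failure of $\A^1$-locality is due to Balwe and Sawant \cite{BS-ruled}.

\subsection{Stable birational classes}

\begin{thm}\label{theorem stable}
Let $X$ be a smooth projective complex variety which is not unirational. Then $X$ is stably birational to a smooth projective variety $X'$ such that $Sing_*(X')$ is not $\A^1$-local.
\end{thm}

\begin{proof}
If $X$ is rationally connected, this is Theorem \ref{theorem blowup}. Suppose that it is not.

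Choose a smooth projective model $X_1$ of $X\times\P^1$ on which the maximal rationally connected fibration is a morphism $\pi:X_1\to B$, with $B$ smooth and projective. Both $B$ and the general fibre have positive dimension, and $B$ is not uniruled \cite{GHS}. Choose a very general point $b\in B$. No rational curve of $B$ passes through $b$, the morphism $\pi$ is smooth above $b$, and the fibre $F=\pi^{-1}(b)$ is rationally connected.

By Bertini's theorem, there is a smooth divisor $D\subset B$ through $b$ such that $\pi^{-1}(D)$ is smooth. Let $H\subset X_1$ be a general, sufficiently ample divisor. Then $Z=\pi^{-1}(D)\cap H$ is smooth of codimension two in $X_1$. The scheme $F\cap H$ is smooth, and it is either finite or has ample canonical bundle. Choose $z\in F\cap H$ lying on no rational curve of $F\cap H$.

Let $q:X'\to X_1$ be the blow-up along $Z$. The strict transform of $\pi^{-1}(D)$ maps isomorphically to $\pi^{-1}(D)$, so it contains a copy $F'$ of $F$. As a set, the fibre of $X'\to B$ over $b$ is
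\[
F'\cup q^{-1}(F\cap H).
\]
The rational curve $C=q^{-1}(z)$ meets $F'$ in a single point. Since $F'$ is rationally connected of positive dimension, it contains a rational curve through this point.

We claim that no rational surface $S\subset X'$ contains $C$. The image of such a surface in $B$ is unirational and contains $b$, so it equals $\{b\}$. Since $S$ is irreducible and $C\not\subset F'$, it follows that $S\subset q^{-1}(F\cap H)$. The fibres of $q$ have dimension at most one. Thus $q(S)$ is a unirational subvariety of $F\cap H$ of positive dimension through $z$, contrary to the choice of $z$.

By Corollary \ref{corollary curve}, $Sing_*(X')$ is not $\A^1$-local.
\end{proof}

\end{document}
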